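\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Deterministic diffusion coefficients]{Deterministic diffusion coefficients\\ are nowhere Lipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{deterministic diffusion, Birkhoff sums, distribution, expanding maps, linear response, box counting}

\begin{document}

\begin{abstract} We prove that in transversal families of odd expanding maps of the line with a periodic cell structure, the diffusion coefficient is not Lipschitz at any parameter. In particular the diffusion coefficient of the Klages--Dorfman model is nowhere differentiable. For this model we also obtain a $\chi^2$ law for the increments and the exact box-counting asymptotics of the graph. The proofs treat the renormalized square of a Birkhoff sum as a distribution.
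\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Divide the line into {\it cells} $[p,p+1)$, $p\in\Z$, and let $N(x)=\lfloor x\rfloor+1/2$ be the center of the cell of $x$. Given an odd $C^3$ function $m\colon[-1/2,1/2]\to\R$ with $m'>2$, consider the map
$$M(x)=N(x)+m(x-N(x)).$$
The function $\phi(x)=M(x)-x$ is periodic, and the displacement of a particle after $n$ steps is the Birkhoff sum
$$M^n(x)-x=\sum_{k=0}^{n-1}\phi\circ M^k(x).$$
An ensemble of particles spreads like a random walk, with {\it diffusion coefficient}
$$D=\lim_{n\to\infty}\frac1{2n}\int_0^1(M^n(x)-x)^2\,dx.$$
We want to know how $D$ depends on the map.

\subsection{Fractal diffusion coefficients} In 1995 Klages and Dorfman \cite{kd1,kd2} computed $D(a)$ for the family $m_a(x)=ax$, $a>2$. They found a graph with structure at every scale they could resolve, and conjectured that $D$ is a fractal function of the slope. Their family became the standard example of irregular transport coefficients (see Klages \cite{book}).

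Groeneveld and Klages \cite{gk} expressed $D(a)$ in terms of the orbit of the discontinuity. Klages and Klau{\ss} \cite{kk} measured a box dimension larger than one, while Koza \cite{koza} argued for dimension one with a logarithmic correction. Keller, Howard and Klages \cite{khk} proved that
\begin{equation}\label{khk} |D(a+h)-D(a)|=O(|h|\log^2|h|),\end{equation}
so the dimension is indeed one. They gave finer estimates at special slopes, and their computations showed strong local variations of the logarithmic correction. Knight and Klages \cite{knight} treated other families, with fixed slope, through generalized Takagi functions.

Two questions remained, which to our knowledge have been open since then.
\begin{itemize}
\item[({\it i})] Is $D$ differentiable at any slope $a>2$?
\item[({\it ii})] What is the true logarithmic correction, at typical slopes and in the number of boxes needed to cover the graph?
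\end{itemize}
We answer both, and the first one also for nonlinear families.

\subsection{Birkhoff sums and their squares} Our starting point is an idea of Grotta-Ragazzo and Smania \cite{grs}. The divergent series
$$U_1=x+\sum_{k=0}^\infty\phi\circ M^k=\lim_n M^n$$
converges {\it as a distribution}, and the difference quotients of its {\it primitive} behave like finite Birkhoff sums. Objects of this order describe the response of averages of observables, for which de Lima and Smania \cite{dls} proved a Gaussian limit law in unimodal families. Here the average of $\phi$ vanishes by symmetry, and we need the next order. The renormalized square
$$U_2=\lim_n\big((M^n)^2-2Dn\big)$$
is also a distribution. We show that increments of $D$ are increments of a primitive of $U_2$ at the discontinuity, up to a bounded factor and a Lipschitz error. Roughly speaking, the slope of $D$ at the $n$th scale is proportional to $M^n(0)^2-2Dn$. A sequence with steps of order one cannot keep this quantity bounded in a robust way. The main difficulty is to prove this at {\it every} parameter, including those where the orbit of $0$ is very recurrent.

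\section{Main results}

\subsection{Transversal families: Pointwise regularity} A {\it family} is a $C^3$ function $(t,x)\mapsto m_t(x)$, with $t$ in an open interval, such that each $m_t$ is odd and $m_t'>2$. Write $X_r=M_t^r(0)$ and $N_r=N(X_r)$, and take right derivatives at integers. As in Baladi and Smania \cite{bs}, the family is {\it transversal} at $t$ if
$$\JJ(t)=\sum_{r=0}^\infty\frac{(\partial_tm_t)(X_r-N_r)}{(M_t^{r+1})'(0)}\neq0.$$
This holds whenever $|\partial_tm_t|$ has a nonzero maximum at $\pm1/2$, because then the first term exceeds the sum of the others in absolute value. So the families $m_t=t\,m$ are transversal at every parameter, and the Klages--Dorfman family is one of them.

\begin{mainthm}[Nowhere Lipschitz]\label{A} If a family is transversal at $t$, then
$$\limsup_{h\to0}\frac{|D(t+h)-D(t)|}{|h|}=\infty.$$
In particular the diffusion coefficient of the Klages--Dorfman family is not differentiable at any $a>2$.
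\end{mainthm}

The proof is in Section \ref{secA}.

\subsection{The Klages--Dorfman family: Law of the increments} Let $m_a(x)=ax$. For even $k\ge2$ let $\kappa_k(a)$ be the limit of $1/n$ times the $k$th cumulant of $M_a^n(x)$, with $x$ uniform in $[0,1]$. Thus $\kappa_2=2D$, and the higher $\kappa_k$ are the Burnett coefficients up to normalization. Let $Z$ be a standard Gaussian variable, define the Hermite polynomials by $e^{zx-z^2/2}=\sum_kH_k(x)z^k/k!$, and put
$$\tau(a)=\sqrt{2D(a)/\log a}.$$

\begin{mainthm}[$\chi^2$ law for the modulus of continuity]\label{B} Let $a$ be uniformly distributed in an interval $[a_1,a_2]\subset(2,\infty)$. As $h\to0$,
$$\frac{a\log a}{D(a)}\cdot\frac{D(a+h)-D(a)}{h\log(1/|h|)}\longrightarrow Z^2-1$$
in distribution. More generally, for every even $k\geq2$,
$$\frac{a}{\tau(a)^k}\cdot\frac{\kappa_k(a+h)-\kappa_k(a)}{h\,(\log(1/|h|))^{k/2}}\longrightarrow H_k(Z).$$
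\end{mainthm}

So in every parameter interval a small increase of the slope {\it lowers} the diffusion coefficient for a proportion of slopes that tends to $\mathbb P(|Z|<1)=0.68\ldots$

\subsection{The Klages--Dorfman family: Box counting} The bound (\ref{khk}) allows any exponent between $0$ and $2$ for the logarithm in the box count. The exponent is $1$, on every interval.

\begin{mainthm}\label{C} The number of squares of the grid $\ep\Z^2$ that meet the graph of $D$ over $[a_1,a_2]\subset(2,\infty)$ is asymptotic, as $\ep\to0$, to
$$\sqrt{\frac8{\pi e}}\ \Big(\int_{a_1}^{a_2}\frac{D(a)}{a\log a}\,da\Big)\ \frac{\log(1/\ep)}{\ep}.$$
For the graph of $\kappa_k$, with $k\ge2$ even, it is asymptotic to
$$\mathbb E|H_k(Z)|\ \Big(\int_{a_1}^{a_2}\frac{\tau(a)^k}a\,da\Big)\ \frac{(\log(1/\ep))^{k/2}}\ep.$$
\end{mainthm}

Theorems \ref{B} and \ref{C} are proved in Section \ref{secB}.

\begin{rmk} We prove Theorems \ref{B} and \ref{C} only for the linear family. All three theorems use the symmetry of the maps, and we make no claim about maps with a drift.
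\end{rmk}

\section{Powers of Birkhoff sums as distributions}

From now on the parameter stays in a compact interval, and $\gamma=\min m_t'>2$. In this section the constants $C,c>0$ and the implied constants do not depend on the parameter. We write $\|x\|$ for the distance from $x$ to $\Z$. Note that $M(x+1)=M(x)+1$, and that $M(-x)=-M(x)$ for $x\notin\Z$.

\subsection{Transfer operators} An interval $I$ is {\it $n$-regular} if each of $I,MI,\dots,M^{n-1}I$ lies in a cell. Expansion gives the usual distortion bound
\begin{equation}\label{dist} |\log(M^n)'(x)-\log(M^n)'(y)|\le C|M^nx-M^ny|,\qquad x,y\in I.\end{equation}

\begin{lemma}\label{cover} For every open interval $Y$ and every $q\in\Z$ there are $k\geq0$ and an open $k$-regular interval $I\subset Y$ with $M^kI=(q,q+1)$. For at least one $q$, the time $k$ is bounded in terms of $|Y|$.
\end{lemma}
\begin{proof} An open interval that contains no open cell contains at most one integer. So it has an open subinterval of at least half its length inside a cell, whose image is longer than the original interval by a factor of at least $\gamma/2>1$. Repeating this we reach some open cell. Since $m(1/2)>1$, the image of an open cell contains neighborhoods of the centers of both adjacent cells. The inverse branch of $M$ that fixes a center maps its cell into itself and contracts it to that center. So we can pass from any cell to its neighbors.
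\end{proof}

Let $\LL g(y)=\sum_{Mx=y}g(x)/M'(x)$, for functions $g$ on $\R$. For $u\in\mathbb C$ let $BV_u$ be the space of functions of locally bounded variation with $g(x+1)=e^{-u}g(x)$. Their norms $|g|_{BV}$ and $|g|_{L^1}$ are taken on $(0,1)$. Multiplication by $e^{ux}$ identifies $BV_u$ with $BV_0$ and turns $\LL$ into $g\mapsto\LL(e^{u\phi}g)$.

We recall the standard spectral theory of these operators. Since $\gamma>2$, the Lasota--Yorke inequality \cite{ly} holds on $BV_0$ with uniform constants. For $|u|\le1$ we also have
\begin{equation}\label{weak} |(\LL_t-\LL_{s})g|_{L^1}\le C|t-s|\,|g|_{BV},\qquad g\in BV_u.\end{equation}
By Lemma \ref{cover} the map $M$ mod $1$ is topologically exact, so $\LL$ has a spectral gap on $BV_0$. The gap is uniform in $t$ by Keller and Liverani \cite{kl1}. Analytic perturbation theory (see Broise \cite{broise}) then gives $u_0>0$ and $\theta<1$ such that on $BV_u$, for $|u|\le u_0$,
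\begin{equation}\label{gap} |e^{-nP_t(u)}\LL_t^n-\Pi_{t,u}|_{BV}\le C\theta^n.\end{equation}
Here $\Pi_{t,u}$ is a projection of rank one and $P_t(0)=0$. Both $P_t(u)$ and $\Pi_{t,u}$ are uniformly bounded and holomorphic in $u$, and $P_t(u)$ is continuous in $t$. The reflection $x\mapsto-x$ shows that $P_t$ is even.

The invariant probability density has uniformly bounded variation, so it exceeds $1/2$ on an interval of definite length. By Lemma \ref{cover} it is uniformly bounded below. After reducing $u_0$, we may therefore normalize the eigenfunction $\rho_u\in BV_u$ for $e^{P(u)}$ by $\rho_u(0^+)=1$. It is holomorphic in $u$, and $|\rho_u|_{BV}\le C$.

\subsection{The distributions $U_1$ and $U_2$} For $G\in BV_u$ put $\hat\nu_u(G)=\int_0^1e^{ux}\,\Pi_uG\,dx$. For a compactly supported function $g$ of bounded variation, (\ref{gap}) gives
\begin{equation}\label{nu} \nu_u(g):=\lim_n\int g\,e^{uM^n-nP(u)}\,dx=\hat\nu_u\Big(\sum_{p\in\Z}e^{-pu}g(\cdot-p)\Big),\end{equation}
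uniformly in $|u|\le u_0$. For imaginary $u$ these distributions are the hydrodynamic modes of Gaspard, Claus, Gilbert and Dorfman \cite{gcgd}. They satisfy
\begin{equation}\label{rel} \nu_u(\LL g)=e^{P(u)}\nu_u(g),\quad\nu_u(g(\cdot-1))=e^u\nu_u(g),\quad\nu_u(g(-\,\cdot))=\nu_{-u}(g).\end{equation}
We may differentiate (\ref{nu}) at $u=0$. Taking $g=1_{[0,1]}$ shows that $P''(0)=2D$ and $P^{(k)}(0)=\kappa_k$. In general we obtain
$$\nu_u(g)=\int g\,dx+u\,U_1(g)+\frac{u^2}2U_2(g)+\cdots,$$
where $U_1$ and $U_2$ are the real distributions of the Introduction. The first is odd and the second is even. If $g$ is supported in $[-1,1]$, then $|\nu_u(g)|$, $|U_1(g)|$ and $|U_2(g)|$ are at most $C$ times the variation of $g$. We write
$$\av{U_i}{I}=\frac{U_i(1_I)}{|I|},\qquad\Psi(\ep)=U_2(1_{[0,\ep]}).$$

\begin{lemma}\label{pos} We have $D>0$.\end{lemma}
\begin{proof} If $D=0$, then $\phi=g\circ M-g$ almost everywhere on the support of the invariant density, with $g$ periodic and bounded (see \cite{broise} or \cite{grs}). That support is everything, so $M^n(x)-x$ is essentially bounded, uniformly in $n$. This contradicts Lemma \ref{cover}.
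\end{proof}

Item A below is the comparison between primitives and finite Birkhoff sums used in \cite{grs}. The other two are its second order versions.

\begin{lemma}\label{scale} Let $I$ be $n$-regular, and suppose that $M^nI=p+\sigma I'$ with $p\in\Z$, $\sigma=\pm1$ and $I'\subset[-1,1]$. Then
\begin{itemize}
\item[A.] $\av{U_1}I=p+\sigma\av{U_1}{I'}+O(1)$.
\item[B.] $\av{U_2}I=p^2-2Dn+2p\sigma\av{U_1}{I'}+\av{U_2}{I'}+O(1+|p|)$.
\item[C.] $\av{U_2}I-\av{U_1}I^2\le\av{U_2}{I'}-2Dn+O(1)$.
\end{itemize}
\end{lemma}
\begin{proof} Let $w(y)=|I|^{-1}(\LL^n1_I)(p+\sigma y)$. This is a probability density on $I'$, and $\log w$ is $C$-Lipschitz there by (\ref{dist}). So $w-1_{I'}/|I'|$ has variation at most $C$, and $U_i(w)=\av{U_i}{I'}+O(1)$. By (\ref{rel}),
$$|I|^{-1}\nu_u(1_I)=e^{pu-nP(u)}\nu_{\sigma u}(w).$$
The first two derivatives at $u=0$ give A and B. The second derivative of the logarithm gives $\av{U_2}I-\av{U_1}I^2=U_2(w)-U_1(w)^2-2Dn$, and C follows.
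\end{proof}

\subsection{Jumps of the eigenfunctions} For $g$ of locally bounded variation write $dg=g'\,dx+d^sg$, with $d^sg$ singular. The next lemma is a twisted form of the decomposition of the invariant density used in \cite{bs}.

\begin{lemma}\label{jumps} Suppose that $X_r\notin\Z$ for every $r\ge1$. If $u_0$ is small enough, then $|\rho_u'|_{BV}\le C$ and
$$d^s\rho_u=\sum_{r\ge1}J_r\sum_{p\in\Z}e^{-pu}(\delta_{p+X_r}-\delta_{p-X_r}),\qquad J_r=\frac{e^{-rP(u)}}{(M^r)'(0)}.$$
\end{lemma}
\begin{proof} Differentiating branch by branch, we get $(\LL g)'=\LL((g/M')')$ and
\begin{equation}\label{sing} d^s\LL g=M_*\Big(\frac{1_{\R\setminus\Z}}{M'}\,d^sg\Big)+\sum_p\frac{g(p^+)\delta_{p+X_1}-g(p^-)\delta_{p-X_1}}{M'(0)}.\end{equation}
For small $u$ the first operation on the right multiplies the total variation on a period by at most $0.6$, while $|e^{-P(u)}|\le1.1$. Iterating $\rho_u=e^{-P(u)}\LL\rho_u$ we obtain
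$$d^s\rho_u=\sum_{r\geq1}J_r\sum_p\big(\rho_u(p^+)\delta_{p+X_r}-\rho_u(p^-)\delta_{p-X_r}\big).$$
This measure has no atoms in $\Z$, so $\rho_u(p^\pm)=e^{-pu}$.

Next let $\mathcal Kg=\LL(g/M')$. For small $u$ we have $|\mathcal Kg|_{L^1}\le0.6|g|_{L^1}$, and the Lasota--Yorke argument gives $|\mathcal Kg|_{BV}\le0.6|g|_{BV}+C|g|_{L^1}$. Hence $|\mathcal K^r|_{BV}\le C(r+1)0.6^r$. The Neumann series that solves
$$(e^{P(u)}-\mathcal K)\rho_u'=\LL\big(\rho_u\cdot(1/M')'\big)$$
in $L^1$ therefore converges in $BV_u$, with a uniform bound.
\end{proof}

\section{Transversal families: The diffusion coefficient as a primitive}\label{secA}

Fix a parameter $t$ with $\JJ(t)\ne0$. In this section objects without a subscript refer to $t$, and constants may depend on $t$.

\subsection{Safe points} We say that $\ep>0$ is {\it safe} if
$$\|M^r\ep\|\ge2\ep\quad\text{for every }r\ge1.$$
The orbit of a small safe point imitates the orbit of $0$ under a nearby map.

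\begin{lemma}\label{real} For every small safe $\ep$ there is a parameter $t_\ep$ with $|t_\ep-t|\le C\ep$ such that, for every $r\ge1$, the points $M^r_{t_\ep}(0)$ and $M^r\ep$ lie in the interior of the same cell, at distance at most $C\ep$.
\end{lemma}
\begin{proof} For $s$ near $t$, extend $m_s$ to a smooth odd family on $\R$ with $m_s'>2$. Let $d_r=N(M^{r+1}\ep)-N(M^r\ep)$. By the contraction principle the system
$$m_s(\pi_r)=\pi_{r+1}+d_r,\qquad r\ge0,$$
has a unique bounded solution $(\pi_r(s))_r$. We have $\pi_r(t)=M^r\ep-N(M^r\ep)$ and
$$\partial_s\pi_r=-\sum_{i\ge0}\frac{(\partial_sm_s)(\pi_{r+i})}{m_s'(\pi_r)\cdots m_s'(\pi_{r+i})}.$$
This derivative is bounded. It is a continuous function of $s$ and of the sequence $(d_{r+i})_{i\ge0}$ in the product topology, and it is odd in that sequence.

The itinerary of $x$ converges to that of $0$ as $x\to0^+$. So $\partial_s\pi_0\to-\JJ(t)$ as $\ep\to0$ and $s\to t$. Since $\pi_0(t)=\ep-1/2$, there is $t_\ep$ with $\pi_0(t_\ep)=-1/2$ and $\JJ(t)(t_\ep-t)=(1+o(1))\ep$. In particular $|\pi_r(t_\ep)-\pi_r(t)|<C_1\ep$ for every $r$ and some constant $C_1$.

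We claim that $|\pi_r(t_\ep)|<1/2$ for $r\ge1$. This is clear if $\|M^r\ep\|\ge C_1\ep$. Otherwise $x=\sigma\pi_r(t)+1/2$ belongs to $[2\ep,C_1\ep]$ for some sign $\sigma$. The steps of the itinerary of $x$ are $(\sigma d_{r+i})_i$. Hence $\sigma\partial_s\pi_r=-\JJ(t)+o(1)$ between $t$ and $t_\ep$, uniformly in such $r$, and
$$\sigma\pi_r(t_\ep)+1/2=x-(1+o(1))\ep\in(0,C_1\ep).$$
This proves the claim. It follows that $N(M^r\ep)+\pi_r(t_\ep)$ is the orbit of $0$ under $M_{t_\ep}$.
\end{proof}

\subsection{The response formula} We now compare $M_{t_\ep}$ with the map $M$ with the hole $\{\|x\|<\ep\}$. The device of moving the jumps of an eigenfunction comes from \cite{bs}, and (\ref{hole}) is close in spirit to the formulas for small holes of Keller and Liverani \cite{kl2}.

\begin{proposition}\label{resp} For small safe $\ep$ there is $A_\ep\in[c,C]$ such that
$$A_\ep\,\big(D(t)-D(t_\ep)\big)=\Psi(\ep)+O(\ep).$$
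\end{proposition}
\begin{proof} Write $s=t_\ep$, $x_r=M_s^r(0)$ and $y_r=M^r\ep$. Let $\rho=\rho_{s,u}$, and let $J_r$ be its jumps as in Lemma \ref{jumps}. All the estimates below are uniform in $|u|\le u_0$.

Define $\tilde\rho\in BV_u$ by moving each jump of $\rho$ from $p\pm x_r$ to $p\pm y_r$. No jump crosses an integer, so
$$\tilde\rho(0)=1,\qquad\tilde\rho'=\rho',\qquad|\tilde\rho|_{BV}\le C,\qquad|\tilde\rho-\rho|_{L^1}\le C\ep.$$
Since $\ep$ is safe, $\tilde\rho$ has no jumps in $(-2\ep,2\ep)$. So it is $C$-Lipschitz there.

Let $\chi$ be the indicator of $\{\|x\|\ge\ep\}$ and put
$$E=\LL_t(\chi\tilde\rho)-e^{P_s(u)}\tilde\rho.$$
We claim that $|E|_{BV}\le C\ep$. Subtracting the identity $0=\LL_s\rho-e^{P_s(u)}\rho$ and using (\ref{weak}), we get $|E|_{L^1}\le C\ep$. In the same way
$$E'=\LL_t\big(\chi\cdot(\tilde\rho/M_t')'\big)-\LL_s\big((\rho/M_s')'\big).$$
The two arguments differ by $O(\ep)$ in $L^1$, and the second is bounded in $BV_u$ by Lemma \ref{jumps}. So $|E'|_{L^1}\le C\ep$ by (\ref{weak}). Finally, by (\ref{sing}), $d^sE$ is a sum of atoms at the points $p\pm y_r$. Their weights are $\pm e^{-pu}$ times
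$$\frac{\tilde\rho(\pm\ep)}{M_t'(\ep)}-\frac1{M_s'(0)}\quad(r=1),\qquad J_{r-1}\Big(\frac1{M_t'(y_{r-1})}-\frac1{M_s'(x_{r-1})}\Big)\quad(r\ge2).$$
By Lemma \ref{real} the absolute values of these numbers add up to $O(\ep)$. This proves the claim.

Apply the functional $\hat\nu_u$ of the parameter $t$ to $E$, and put $A(u)=\hat\nu_u(\tilde\rho)$. By (\ref{nu}),
$$\hat\nu_u((1-\chi)\tilde\rho)=\nu_u(1_{(-\ep,\ep)}\tilde\rho)=\nu_u(1_{(-\ep,\ep)})+O(\ep),$$
because $1_{(-\ep,\ep)}(\tilde\rho-1)$ has variation $O(\ep)$. Therefore
\begin{equation}\label{hole} \big(1-e^{P_s(u)-P_t(u)}\big)A(u)=\nu_u(1_{(-\ep,\ep)})+O(\ep).\end{equation}
All terms are holomorphic in $u$, so by Cauchy's estimate we may compare the coefficients of $u^2$. They are $(D(t)-D(s))A(0)$ on the left and $\Psi(\ep)+O(\ep)$ on the right. Take $A_\ep=A(0)=\int_0^1\rho_{s,0}\,dx+O(\ep)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}} Suppose that $|D(t+h)-D(t)|=O(|h|)$. By Lemma \ref{real} and Proposition \ref{resp} we have $\Psi(\ep)=O(\ep)$ for safe $\ep$. Consequently
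\begin{equation}\label{hyp} |\av{U_2}I|\le C\,\frac{\max I}{|I|}\quad\text{if each endpoint of $I$ is safe or equal to $0$}.\end{equation}
We will show that this is impossible.

Let $[0,\zeta_n)$ be the set of points $x$ with $N(M^rx)=N_r$ for $0\le r\le n$. This interval is $(n+1)$-regular and $0<\zeta_n\le\gamma^{-n}$. Let $\ell_n$ be the length of its image under $M^n$. These images are the levels of Hofbauer's tower \cite{hof}. If $\zeta_n<\zeta_{n-1}$, then $M^n\zeta_n$ is the right endpoint of the cell of $X_n$. For $0<\ep<\zeta_{n-1}$ we have
\begin{equation}\label{away} \|M^r\ep\|\ge\gamma^r\min\{\ep,\zeta_{n-1}-\ep\},\qquad1\le r<n.\end{equation}

\medskip
\noindent{\it Case I. $\ell_n$ does not tend to zero.} By (\ref{dist}) there is an interval $Y\subset(0,1)$ such that, along a subsequence, $M^n(0,\zeta_n/2)\supset p_n+Y$ for some integers $p_n$.

Using Lemma \ref{cover}, fix $z_1<z_2$ in $(0,1)$ whose orbits land on centers without meeting $\Z$. By the same lemma, for each $q\in\Z$ there are $k$ and a $k$-regular interval $I_q\subset Y$ with $M^kI_q=q+[z_1,z_2]$, such that the orbits of its endpoints stay away from $\Z$. Lemma \ref{scale}.A gives $\av{U_1}{I_q}=q+O(1)$.

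Fix $q$, and let $I\subset(0,\zeta_n/2)$ be the preimage of $p_n+I_q$. For large $n$ the endpoints of $I$ are safe, by (\ref{away}) and the choice of $I_q$. Moreover $|I|\ge c|I_q|\zeta_n$. So (\ref{hyp}) and Lemma \ref{scale}.B give
$$|p_n^2-2Dn+2p_nq|\le C|p_n|+C_q,$$
where $C$ does not depend on $q$. Since $D>0$, the case $q=0$ forces $|p_n|\to\infty$. Subtract that case from the general one, divide by $|p_n|$ and let $n\to\infty$. We get $|q|\le C$ for every $q\in\Z$, which is absurd.

\medskip
\noindent{\it Case II. $\ell_n$ tends to zero.} By (\ref{dist}), the derivative of $M^n$ on $[0,\zeta_{n-1})$ is now constant up to a factor $1+o(1)$. Moreover $X_r\notin\Z$ for $r\ge1$. Otherwise the orbit of $0$ would be periodic mod $1$, and $\ell_n$ would take finitely many values at the infinitely many times when $\zeta_n<\zeta_{n-1}$. We need two ways of producing safe points.

\smallskip
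{\it (a) For small $x>0$ the interval $[x,5x/4]$ contains a safe point.}

Put $\lambda=6\gamma x/(\gamma-2)$. Every closed interval of length at least $\lambda$ contains a closed interval of length $(\lambda-6x)/2=\lambda/\gamma$ at distance at least $3x$ from $\Z$. The image of the latter again has length at least $\lambda$. There is $r_0$, independent of $x$, such that $M^{r_0}[x,5x/4]$ has length at least $\lambda$. For small $x$ the first $r_0$ images of $[x,5x/4]$ are close to $X_1,\dots,X_{r_0}$, and so they are far from $\Z$. Nested intervals now give a point whose images all stay at distance at least $3x$ from $\Z$.

\smallskip
{\it (b) If $\ep$ is small, $\ep\le0.95\,\zeta_{n-1}$, and $M^n\ep\in\Z\pm y$ for a safe $y\ge2\ep$, then $\ep$ is safe.}

For $r<n$ with $\gamma^r\ge40$ use (\ref{away}). For the finitely many smaller $r\geq1$ use $X_r\notin\Z$. For $r\ge n$ use the symmetry of $M$.

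\smallskip
Since $\zeta_n\le\gamma^{-n}$ and $\gamma>2$, there are infinitely many $n$ with $\zeta_{n-1}\ge2\zeta_n$. Take a large one, and write $\ell=\ell_n$ and $p=M^n\zeta_n\in\Z$. If $y\in[\ell/30,\ell/2]$ is safe, then the preimages of $p\pm y$ under $M^n$ in $[0,\zeta_{n-1})$ are
$$\zeta_n\big(1\pm(1+o(1))y/\ell\big).$$
They are safe by (b), because $\ell\ge\gamma^n\zeta_n$.

Choose one such $y$, using (a), and apply Lemma \ref{scale}.B with $I'=[-y,y]$. By symmetry $\av{U_1}{I'}=0$ and $\av{U_2}{I'}=\Psi(y)/y$. With (\ref{hyp}) we obtain
$$p^2-2Dn=O(1+|p|),$$
so $p\ne0$. Now apply Lemma \ref{scale}.B and (\ref{hyp}) to an arbitrary interval $I'$ such that
\begin{equation}\label{test} I'\subset[\ell/30,\ell/2],\qquad|I'|\ge\ell/30,\qquad\text{the endpoints of $I'$ are safe}.\end{equation}
We get $2p\av{U_1}{I'}=O(|p|)$. So every such interval satisfies
\begin{equation}\label{both} \av{U_1}{I'}=O(1)\quad\text{and}\quad\av{U_2}{I'}=O(1).\end{equation}

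To contradict this we change scale once more. Let $k$ be the first time with $\zeta_k<\ell/2$. Then $[0,\ell/2)\subset[0,\zeta_{k-1})$ and $q=M^k\zeta_k\in\Z$. As $n\to\infty$ we have $k\to\infty$, and the number $b=(M^k)'(0)\,\ell$ satisfies $b\le C\ell_{k-1}\to0$ and $b/\ell\to\infty$. By (a) there is an interval $I''$ with safe endpoints, one in $[b/20,b/16]$ and the other in $[b/10,b/8]$.

Let $\sigma=1$ if $\zeta_k\le\ell/4$ and $\sigma=-1$ otherwise. Let $I'$ be the preimage of $q+\sigma I''$ under $M^k$ in $[0,\ell/2)$. Its endpoints are within $o(\ell)$ of those of $\zeta_k+\sigma(\ell/b)I''$, an interval of length at least $3\ell/80$ contained in $[\ell/20,9\ell/20]$. They are safe by (b), so $I'$ satisfies (\ref{test}). But Lemma \ref{scale}.C and (\ref{hyp}) give
$$\av{U_2}{I'}-\av{U_1}{I'}^2\le\av{U_2}{I''}-2Dk+O(1)=-2Dk+O(1).$$
For large $n$ this contradicts (\ref{both}). \qed

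\section{The Klages--Dorfman family: Statistical properties}\label{secB}

Let $m_a(x)=ax$, with $a$ in a compact interval $\mathcal A\subset(2,\infty)$ that contains $[a_1,a_2]$ in its interior. Constants may depend on $\mathcal A$. Note that $|N_{r+1}-N_r|\le C$.

\subsection{Parameter cylinders} A {\it cylinder of order $n$} is a maximal subset of $\mathcal A$ on which $N_0,\dots,N_n$ are constant. On a cylinder of order $n-1$ the function $X_n(a)$ is a polynomial, and
\begin{equation}\label{trans} -a^{-n}\,\partial_aX_n=-\sum_{r<n}a^{-r-1}(X_r-N_r)\in\Big[\frac{a-2}{2a(a-1)},\frac12\Big].\end{equation}
By induction cylinders are intervals, and only countably many $a$ have $X_r\in\Z$ for some $r\ge1$. A cylinder $\omega$ of order $n$ has exponentially small length. Hence $a^n$ varies on it by a bounded factor, and $|\omega|\le Ca_\omega^{-n}$, where $a_\omega=\inf\omega$.

\begin{lemma}\label{count} There are $v_0>0$ and $\vartheta<1$ such that, for every interval $B\subset\mathcal A$, every $n$ and every $v\in[0,v_0]$,
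$$\sum_\omega a_\omega^{-n}e^{v|N_n(\omega)|}\le C\int_Be^{v|N_n(a)|}\,da+C\vartheta^n.$$
The sum is over the intersections $\omega$ of $B$ with cylinders of order $n$ that have positive length.
\end{lemma}
\begin{proof} Denote the sum by $S_n$ and the integral by $G_n$. By (\ref{trans}) each $\omega$ splits into at most $2+Ca_\omega^{n+1}|\omega|$ pieces of order $n+1$. So
$$S_{n+1}\le\frac{2e^{Cv}}{\min\mathcal A}\,S_n+CG_n.$$
Also $G_j\le e^{Cv(n-j)}G_n$ for $j\le n$. Choose $v_0$ with $\vartheta=2e^{2Cv_0}/\min\mathcal A<1$ and iterate.
\end{proof}

\subsection{Increments on a cylinder} Put $s_a(u)=\log a+P_a(u)$, and recall that $P_a(u)=D(a)u^2+O(|u|^4)$.

\begin{lemma}\label{incr} Let $R>0$. If $n$ is large, $|u|\le R/\sqrt n$, and $a,b$ belong to the closure of a cylinder of order $n$, then
$$s_b(u)-s_a(u)=\log(b/a)\cosh(uN_n)\,e^{-nP_a(u)}+O\big(n^{-1/2}a^{-n}e^{|uN_n|}\big).$$
Here $N_n$ is the value on the cylinder, and the implied constant depends on $R$.
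\end{lemma}
\begin{proof} By continuity we may assume that $a$ and $b$ lie in the cylinder and that the points $X_r$, $r\geq1$, avoid $\Z$ for both. Since $M'$ is constant, the last equation in the proof of Lemma \ref{jumps} gives $\rho_u'=0$. So $e^{-u}-1=\rho_u(1)-\rho_u(0)$ is the sum of the jumps of $\rho_u$ in $(0,1)$, which is $2e^{-u/2}\sum_{r\ge1}J_r\sinh(uN_r)$. That is,
$$K_a(s_a(u),u)=0,\qquad\text{where}\quad K_a(s,u)=\sum_{r\ge0}e^{-rs}\,\frac{\sinh(uN_r(a))}u.$$
This is a form of the kneading equation of Groeneveld and Klages \cite{gk}.

The functions $K_a$ are holomorphic and uniformly bounded on neighborhoods of $(\log a,0)$ of uniform size. Using $X_r=(a-1)\sum_{j<r}(X_j-N_j)$ and (\ref{trans}) we find
$$\partial_sK_a(\log a,0)=-\sum_rra^{-r}N_r=-\frac{a^2}{a-1}\JJ(a)\ge c.$$
Let $Q(u)$ be the average of $\partial_sK_b(\cdot,u)$ on the segment from $s_a(u)$ to $s_b(u)$. For large $n$ we have $Q(0)\ge c/2$ and $Q(u)=Q(0)+O(|u|)$. Moreover
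\begin{align*}
Q(u)\,(s_b(u)-s_a(u))&=K_a(s_a(u),u)-K_b(s_a(u),u)\\
&=\sum_{r>n}a^{-r}e^{-rP_a(u)}\int_{N_r(b)}^{N_r(a)}\cosh(uy)\,dy.
\end{align*}
In the $r$th integral $|y-N_n|\le C(r-n)$. Since $nP_a(u)$ is bounded,
$$e^{-rP_a(u)}\cosh(uy)=e^{-nP_a(u)}\cosh(uN_n)+O\big(|u|(r-n)e^{C|u|(r-n)}e^{|uN_n|}\big).$$
So the sum equals
$$e^{-nP_a(u)}\cosh(uN_n)\sum_{r>n}a^{-r}(N_r(a)-N_r(b))+O\big(|u|a^{-n}e^{|uN_n|}\big).$$
Taking $u=0$ shows that the last series is $Q(0)\log(b/a)$, which is $O(a^{-n})$. Now divide by $Q(u)$.
\end{proof}

\subsection{Central Limit Theorem in the parameter} Given a small $\ep>0$, put
$$L=\log(1/\ep),\qquad n(a)=\lfloor L/\log a\rfloor,\qquad W_\ep(a)=\frac{N_{n(a)}(a)}{\sqrt L},$$
$$F_\ep(a,z)=\frac1a\cosh(zW_\ep(a))\,e^{-\tau(a)^2z^2/2}.$$
The function $\tau$ is continuous and positive. Cut $\mathcal A$ into the $O(L)$ intervals $B_n=\{a\colon n(a)=n\}$, and cut each $B_n$ by the cylinders of order $n$. Let $\mathcal P_\ep$ be the collection of pieces of positive length. They have length $O(\ep)$.

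Fix $R\ge1$. Let $\omega\in\mathcal P_\ep$, $|z|\le R$ and $u=z/\sqrt L$. By Lemma \ref{incr} the oscillation of $a\mapsto nP_a(u)$ on $\omega$ is $O(L\ep e^{C\sqrt L})$. Also $nP_a(u)=\tau(a)^2z^2/2+O(1/L)$. So for $a,b\in\overline\omega$ that lemma gives
\begin{equation}\label{key} \Big|s_b\Big(\frac z{\sqrt L}\Big)-s_a\Big(\frac z{\sqrt L}\Big)-\int_a^bF_\ep(y,z)\,dy\Big|\le e_\omega:=\frac{C_R\,\ep}{\sqrt L}\,e^{R|W_\ep(\omega)|}.\end{equation}
Lemma \ref{count}, applied to each $B_n$ with $v=R/\sqrt L$, gives
\begin{equation}\label{sum} \sum_{\omega\in\mathcal P_\ep}e_\omega\le\frac{C_R}{\sqrt L}\int_{\mathcal A}e^{R|W_\ep|}\,da.\end{equation}

Thus $s_a$ is nearly a primitive of $F_\ep$ in the parameter. This determines the law of $|W_\ep|$. Limit theorems in the parameter for piecewise expanding maps are due to Schnellmann \cite{sch}. Here (\ref{key}) gives a short proof of the statement we need, together with exponential moments.

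\begin{proposition}\label{clt} For every $R$ the integral $\int_{\mathcal A}e^{R|W_\ep|}\,da$ stays bounded as $\ep\to0$. If $a$ is uniform in a subinterval of $\mathcal A$, then $(a,|W_\ep(a)|)$ converges in distribution to $(a,\tau(a)|Z|)$, with $Z$ independent of $a$.
\end{proposition}
\begin{proof} Take $z=R$ in (\ref{key}) and sum over $\mathcal P_\ep$. By (\ref{sum}),
$$c_R\int_{\mathcal A}e^{R|W_\ep|}\,da\le\int_{\mathcal A}F_\ep(a,R)\,da\le C+\frac{C_R}{\sqrt L}\int_{\mathcal A}e^{R|W_\ep|}\,da.$$
This proves the first statement, and shows that $\sum_\omega e_\omega=O(L^{-1/2})$.

Now take $z=i\xi$ with $\xi\in\R$. Since $s_a(z/\sqrt L)\to\log a$, summing (\ref{key}) gives
$$\int_a^b\cos(\xi W_\ep(y))\,e^{\tau(y)^2\xi^2/2}\,\frac{dy}y\longrightarrow\int_a^b\frac{dy}y\qquad\text{for all }a,b\in\mathcal A.$$
The integrands are uniformly bounded. So $\cos(\xi W_\ep)\to e^{-\tau^2\xi^2/2}$ in the weak$^*$ topology of $L^\infty(\mathcal A)$. Multiply $W_\ep$ by an independent random sign and apply L\'evy's continuity theorem to the pair it forms with $a$.
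\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}} Fix an even $k\ge2$ and put
$$f_\ep(a)=\partial_z^kF_\ep(a,0)=\frac{\tau(a)^k}a\,H_k\Big(\frac{W_\ep(a)}{\tau(a)}\Big).$$
Since $H_k$ is even, this depends only on $a$ and $|W_\ep(a)|$. By Proposition \ref{clt} it is bounded in $L^2(\mathcal A)$. Define
$$E_\ep(a)=\sup_{|h|\le\ep,\ a+h\in\mathcal A}\Big|\frac{\kappa_k(a+h)-\kappa_k(a)}{L^{k/2}}-h\,f_\ep(a)\Big|.$$

\begin{lemma}\label{err} We have $\int_{\mathcal A}E_\ep\,da=o(\ep)$.\end{lemma}
\begin{proof} Apply Cauchy's estimate in $z$ to (\ref{key}), with $R=1$, and add over the pieces between $a$ and $a+h$. We get
$$E_\ep(a)\le k!\sum_{\operatorname{dist}(\omega,a)\le\ep}e_\omega+\int_{y\in\mathcal A,\ |y-a|\le\ep}|f_\ep(y)-f_\ep(a)|\,dy.$$
The first term has integral $O(\ep L^{-1/2})$. For the second, recall that $f_\ep$ is bounded in $L^2$, that $\tau$ is continuous and that the laws of $W_\ep$ are tight. So it is enough to show that $W_\ep(\cdot+h)-W_\ep\to0$ in measure, uniformly in $|h|\le\ep$.

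Let $j=\lfloor L^{1/4}\rfloor$ and cut each $B_n$ by the cylinders of order $n-j$. By Lemma \ref{count} with $v=0$, this produces $O(2^{-j}/\ep)$ intervals in total. So for $a$ outside a set of measure $O(2^{-j})$, the points $a$ and $a+h$ lie in the same one. For such $a$ we have $|W_\ep(a+h)-W_\ep(a)|\le Cj/\sqrt L\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}] Take $\ep=|h|$. By Lemma \ref{err},
$$\frac{\kappa_k(a+h)-\kappa_k(a)}{hL^{k/2}}-f_\ep(a)\longrightarrow0\quad\text{in }L^1[a_1,a_2].$$
By Proposition \ref{clt}, $a\tau^{-k}f_\ep=H_k(|W_\ep|/\tau)$ converges in distribution to $H_k(Z)$. For $k=2$ we have $\kappa_2=2D$, $\tau^2=2D/\log a$ and $H_2(x)=x^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}] Let $I\subset\mathcal A$ be the base of a column of the grid. Since $\kappa_k$ is continuous, its graph meets $\ep^{-1}\operatorname{osc}_I\kappa_k+O(1)$ squares of this column. For every $a\in I$,
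$$\big|L^{-k/2}\operatorname{osc}_I\kappa_k-\ep|f_\ep(a)|\big|\le2E_\ep(a).$$
Average over $a\in I$ and add over the columns. If $\mathcal N(\ep)$ is the number of squares that meet the graph over $[a_1,a_2]$, then Lemma \ref{err} gives
$$\ep L^{-k/2}\mathcal N(\ep)=\int_{a_1}^{a_2}|f_\ep|\,da+o(1).$$
Here the two incomplete columns contribute $o(1)$, by the same inequality and the $L^2$ bound on $f_\ep$. By that bound and Proposition \ref{clt}, the integral converges to $\mathbb E|H_k(Z)|\int_{a_1}^{a_2}a^{-1}\tau^k\,da$. For $D=\kappa_2/2$ the oscillations are halved, and
$$\mathbb E|Z^2-1|=\frac2{\sqrt{2\pi}}\int_{-1}^1(1-x^2)e^{-x^2/2}\,dx=\sqrt{\frac8{\pi e}}.$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} V. Baladi and D. Smania. Linear response formula for piecewise expanding unimodal maps. {\it Nonlinearity}, 21:677--711, 2008.

\bibitem{broise} A. Broise. Transformations dilatantes de l'intervalle et th\'eor\`emes limites. {\it Ast\'erisque}, 238:1--109, 1996.

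\bibitem{dls} A. de Lima and D. Smania. Central limit theorem for the modulus of continuity of averages of observables on transversal families of piecewise expanding unimodal maps. {\it J. Inst. Math. Jussieu}, 17:673--733, 2018.

\bibitem{gcgd} P. Gaspard, I. Claus, T. Gilbert, and J. R. Dorfman. Fractality of the hydrodynamic modes of diffusion. {\it Phys. Rev. Lett.}, 86:1506--1509, 2001.

\bibitem{gk} J. Groeneveld and R. Klages. Negative and nonlinear response in an exactly solved dynamical model of particle transport. {\it J. Stat. Phys.}, 109:821--861, 2002.

\bibitem{grs} C. Grotta-Ragazzo and D. Smania. Birkhoff sums as distributions I: Regularity. arXiv preprint, 2021.

\bibitem{hof} F. Hofbauer. On intrinsic ergodicity of piecewise monotonic transformations with positive entropy. {\it Israel J. Math.}, 34:213--237, 1979.

\bibitem{khk} G. Keller, P. J. Howard, and R. Klages. Continuity properties of transport coefficients in simple maps. {\it Nonlinearity}, 21:1719--1743, 2008.

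\bibitem{kl1} G. Keller and C. Liverani. Stability of the spectrum for transfer operators. {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 28:141--152, 1999.

\bibitem{kl2} G. Keller and C. Liverani. Rare events, escape rates and quasistationarity: some exact formulae. {\it J. Stat. Phys.}, 135:519--534, 2009.

\bibitem{book} R. Klages. {\it Microscopic chaos, fractals and transport in nonequilibrium statistical mechanics}. World Scientific, 2007.

\bibitem{kd1} R. Klages and J. R. Dorfman. Simple maps with fractal diffusion coefficients. {\it Phys. Rev. Lett.}, 74:387--390, 1995.

\bibitem{kd2} R. Klages and J. R. Dorfman. Simple deterministic dynamical systems with fractal diffusion coefficients. {\it Phys. Rev. E}, 59:5361--5383, 1999.

\bibitem{kk} R. Klages and T. Klau{\ss}. Fractal fractal dimensions of deterministic transport coefficients. {\it J. Phys. A}, 36:5747--5764, 2003.

\bibitem{knight} G. Knight and R. Klages. Linear and fractal diffusion coefficients in a family of one-dimensional chaotic maps. {\it Nonlinearity}, 24:227--241, 2011.

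\bibitem{koza} Z. Koza. Fractal dimension of transport coefficients in a deterministic dynamical system. {\it J. Phys. A}, 37:10859--10877, 2004.

\bibitem{ly} A. Lasota and J. A. Yorke. On the existence of invariant measures for piecewise monotonic transformations. {\it Trans. Amer. Math. Soc.}, 186:481--488, 1973.

\bibitem{sch} D. Schnellmann. Law of iterated logarithm and invariance principle for one-parameter families of interval maps. {\it Probab. Theory Related Fields}, 162:365--409, 2015.

\end{thebibliography}

\end{document}
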